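\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\mathrm e}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\x}{\mathbf x}
\newcommand{\1}{\mathbf 1}
\newcommand{\sineb}{\mathrm{Sine}_\beta}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Number}{\mathsf{Number}}
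\DeclareMathOperator{\sinc}{sinc}

\title{DLR equations and rigidity for Sine-beta\\ from one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dereudre, Hardy, Lebl\'e and Ma\"ida proved that, for every $\beta>0$, the $\sineb$ process is number-rigid and that its conditional law in a bounded set is a finite log-gas in the field of the exterior points. We give a short and self-contained proof of their theorem. One integration by parts in the circular $\beta$-ensemble bounds the variance of its Stieltjes transform. Averaging this transform horizontally controls the exterior field and yields the Dobrushin--Lanford--Ruelle (DLR) equations. Averaging it vertically yields number-rigidity. The only fact about $\sineb$ that we use is its definition as a limit of circular ensembles.
\end{abstract}

\section{Introduction and main results}

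\subsection{The periodic log-gas and its limit}

Fix an inverse temperature $\beta>0$. The circular $\beta$-ensemble, scaled to unit density, consists of $n$ particles $x_1,\dots,x_n$ on the circle $\R/n\Z$ with joint density
\begin{equation}\label{eq:CbE}
F_n(x_1,\dots,x_n)\ \propto\ \prod_{j<k}\big|\sin a(x_j-x_k)\big|^\beta,\qquad a:=\frac\pi n .
\end{equation}
Unrolling the circle gives a periodic configuration on the line,
\[
\g^n:=\sum_{j=1}^n\sum_{m\in\Z}\delta_{x_j+mn}.
\]

\paragraph{The $\sineb$ process.}
Killip and Stoiciu \cite{KS} proved that $\g^n$ converges in law, for the vague topology, as $n\to\infty$. The limit is called $\sineb$. It agrees with the bulk limit of the Gaussian $\beta$-ensembles constructed by Valk\'o and Vir\'ag \cite{VV}, see \cite{Nak}. Apart from textbook analysis and probability, this convergence is the only result we quote in the proofs.

\subsection{The Gibbsian description of Sine-beta}

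\subsubsection{Context}
At finite $n$, the conditional law of the particles in a window given the others can be read off \eqref{eq:CbE}, and their number is $n$ minus the number of particles outside. Neither fact is obviously preserved in the limit. Distant particles exert a force that is not absolutely summable, and the constraint on the total number could be lost at infinity. The theorem below says that both facts survive.

\subsubsection{Notation}
For a Borel set $B\subset\R$, let $\Conf(B)$ be the set of configurations in $B$, that is, sums of Dirac masses on $B$ with finitely many points in each bounded set. The space $\Conf(\R)$ is Polish for the vague topology. For a configuration $\xi$ we write $\xi_B$ for its restriction to $B$, $\xi(B)$ for its number of points in $B$, and $\xi(\varphi):=\sum_{u\in\xi}\varphi(u)$. Points are always counted with multiplicity. If $\x=(x_1,\dots,x_N)$, then $\x\cup\xi:=\xi+\sum_j\delta_{x_j}$. The Lebesgue measure of $B$ is $|B|$. The letter $C$ denotes constants depending only on $\beta$. From now on, $\g$ is a random configuration with law $\sineb$.

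\subsubsection{The theorem}

\begin{theorem}[{\cite[Theorem 1.1]{DHLM}}]\label{thm:main}
Let $\beta>0$, let $\La\subset\R$ be a bounded Borel set, and put $N:=\g(\La)$.
\begin{description}
\item[(A) Rigidity.] There is a measurable map $\Number_\La:\Conf(\La^c)\to\N$ such that $N=\Number_\La(\g_{\La^c})$ almost surely.
\item[(B) Exterior potential.] Almost surely, for every $x\in\La$, the limit
\begin{equation}\label{eq:omega}
\omega(x|\g_{\La^c}):=\lim_{q\to\infty}\prod_{u\in\g_{\La^c},\ |u|\le q}\Big|1-\frac xu\Big|^\beta
\end{equation}
exists in $(0,\infty)$. Moreover, with
\[
W(\x|\g_{\La^c}):=\prod_{j<k}|x_j-x_k|^\beta\prod_{j}\omega(x_j|\g_{\La^c}),\qquad
Z(\g_{\La^c},N):=\int_{\La^N}W(\x|\g_{\La^c})\,\d\x,
\]
we have $0<Z(\g_{\La^c},N)<\infty$ almost surely.
\item[(C) DLR equations.] For every bounded Borel function $f:\Conf(\R)\to\R$,
\begin{equation}\label{eq:DLR}
\E f(\g)=\E\int_{\La^N}f(\x\cup\g_{\La^c})\,\frac{W(\x|\g_{\La^c})}{Z(\g_{\La^c},N)}\,\d\x ,
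\end{equation}
where $N=\Number_\La(\g_{\La^c})$.
\end{description}
\end{theorem}

When $N=0$, the integral over $\La^N$ is evaluation at the empty tuple, and $W=Z=1$.

\paragraph{Tolerance.} Since $W$ is positive almost everywhere on $\La^N$, the conditional law of the interior points is equivalent to Lebesgue measure on $\La^N$. Thus $\sineb$ is tolerant in the sense of Ghosh and Peres \cite{GP}.

\paragraph{Earlier proofs.} For $\beta=2$, part (A) is due to Ghosh \cite{Gho} and parts (B), (C) to Bufetov \cite{Buf}. The general proof in \cite{DHLM} obtains discrepancy bounds from the renormalized energy, upgrades the convergence of $\g^n$ by an entropy bound, and derives rigidity by contradiction from Campbell measures and an ergodic decomposition. Chhaibi and Najnudel \cite{CN} proved (A) independently. Their argument is short, but it starts from moment bounds that Jiang and Matsumoto \cite{JM} obtained with Jack polynomials. Recently, Chabredier and Lebl\'e \cite{CL} derived the canonical DLR equations for limit points of the Gaussian ensembles from Peilen's local laws \cite{Pei}. In the proof below, the one-page Proposition~\ref{prop:S} takes the place of all these inputs.

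\paragraph{Ideas taken from earlier work.} We follow \cite{DHLM} in passing to the limit in the conditional laws of the circular ensemble, and in controlling the far field by discrepancies and a summation by parts. Convergence of products such as \eqref{eq:omega} under bounds on point counts is also studied in \cite{NN}. For rigidity we use the criterion of \cite{GP}, with test functions averaged over many scales and with the orthogonality of Fourier modes, as in \cite{CN}.

Proposition~\ref{prop:S} is a second-moment, circular version of the optimal local law of Bourgade, Mody and Pain \cite{BMP}; see \cite{BH,BSZ} for versions concerning $\sineb$ itself. The idea of obtaining such a bound from loop equations, which were introduced in this field by Johansson \cite{Joh}, comes from \cite{BMP}. We do not claim the estimate as new. Our point is that, on the circle, it follows from the imaginary part of a single loop equation with no a priori information, and that it suffices for the whole of Theorem~\ref{thm:main}.

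\subsection{Related results}
Besides Theorem~\ref{thm:main}, the paper \cite{DHLM} shows that all stationary finite-energy solutions of the canonical DLR equations are number-rigid, and extends this to other interactions. We do not reprove these additional statements. Uniqueness of solutions of the DLR equations is treated in \cite{Ass,CL}.

\subsection{Strategy and plan}
Let $s(z)=\sum_{u\in\g^n}(u-z)^{-1}$, summed symmetrically, be the Stieltjes transform of $\g^n$. The one estimate we need is
\[
\E\,|s(z)-i\pi|^2\le C\,(\Im z)^{-2},\qquad\text{uniformly in $n$.}
\]
Integrated along a horizontal segment, it shows that an interval of length $L$ contains $L+O(L^{2/3})$ points. The force exerted by distant points is then small, uniformly in $n$. This gives (B) and \eqref{eq:DLR} in Section~\ref{sec:DLR}. Averaged over the points $z=2i,4i,\dots,2^Mi$, it produces a test function close to $1$ on $\La$ whose linear statistic has variance $O(1/M)$. This gives (A) in Section~\ref{sec:rigid}.

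\section{The canonical DLR equations}\label{sec:DLR}

In this section $N$ simply denotes $\g(\La)$, which is not yet known to be a function of the exterior.

\begin{theorem}\label{thm:canonical}
For every bounded Borel set $\La$, part (B) of Theorem~\ref{thm:main} holds, and so does
\begin{description}
\item[(C*) Canonical DLR equations.] Identity \eqref{eq:DLR} is true with $N=\g(\La)$.
\end{description}
\end{theorem}

We deduce this from Lemma~\ref{lem:far} on the far field, which is proved in Sections~\ref{sec:loop} and~\ref{sec:discr}.

\subsection{Coupling the circular ensembles with their limit}

The density \eqref{eq:CbE} is invariant under rotations, so $\E\g^n(\varphi)=\int\varphi$ for every Borel $\varphi\ge0$. By Skorokhod's representation theorem, we may and do assume that $\g^n\to\g$ vaguely, almost surely.

\begin{lemma}[Passing to the limit]\label{lem:coupling}\leavevmode
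\begin{enumerate}
\item[(a)] $\E\g(\varphi)\le\int\varphi$ for every Borel $\varphi\ge0$.
\item[(b)] Let $I$ be a bounded interval. Almost surely, $\g$ has no point at the endpoints of $I$, $\g^n(I)=\g(I)$ for large $n$, and the ordered points of $\g^n_I$ converge to those of $\g_I$.
\item[(c)] If $\varphi$ is continuous and integrable, then $\g^n(\varphi)\to\g(\varphi)$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Fatou's lemma gives (a) for continuous $\varphi$ with compact support, and this implies the inequality between the two measures. The first claim of (b) follows from (a), and the others then follow from vague convergence. For (c), write $\varphi=\varphi_1+\varphi_2$ with $\varphi_1$ continuous and compactly supported and $\int|\varphi_2|\le\varepsilon$. Then $\g^n(\varphi_1)\to\g(\varphi_1)$ almost surely, while $\E|\g^n(\varphi_2)-\g(\varphi_2)|\le2\varepsilon$.
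\end{proof}

\subsection{Exterior weights, Gibbs kernels, and proof of (B)}

\begin{definition}[Regular configurations]
A configuration $\xi$ is \emph{regular} if it has no point at $0$, if $\sum_{u\in\xi}u^{-2}<\infty$, and if the limit
\[
H_p(\xi):=\lim_{q\to\infty}\sum_{u\in\xi,\ p<|u|\le q}\frac1u
\]
exists and is finite for one, hence every, $p\ge1$.
\end{definition}

Regularity is a Borel property. It is preserved by removing finitely many points, or by adding finitely many nonzero points.

\begin{lemma}[The far field is small]\label{lem:far}
Let $\xi$ be $\g$ or any of the $\g^n$. Then $\xi$ is almost surely regular, and $\E|H_p(\xi)|\le Cp^{-1/3}$ for all $p\ge1$.
\end{lemma}

\begin{proof}[Proof of (B)]
Choose $r\ge1$ with $\La\subset J:=[-r,r]$, and let $p\ge2r$. For $x\in J$ and $|u|>p$ we have $|\log(1-x/u)+x/u|\le r^2/u^2$. Hence, for regular $\xi$, the limit
\[
R_p(x,\xi):=\lim_{q\to\infty}\sum_{u\in\xi,\ p<|u|\le q}\log\Big(1-\frac xu\Big)
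\]
exists uniformly in $x\in J$, and $|R_p(x,\xi)|\le r|H_p(\xi)|+r^2\sum_{u\in\xi,\,|u|>p}u^{-2}$. So the limit \eqref{eq:omega} exists for regular $\xi$, and
\begin{equation}\label{eq:split}
\omega(x|\xi_{\La^c})=\e^{\beta R_p(x,\xi)}\prod_{u\in\xi_{\La^c},\ |u|\le p}\Big|1-\frac xu\Big|^\beta .
\end{equation}
This function is bounded on $\La$. It is positive there, because $x\in\La$ differs from every $u\in\La^c$. Thus $Z(\xi_{\La^c},N)$ is finite, and it is positive if $|\La|>0$ or $N=0$. By Lemma~\ref{lem:far} all this applies to $\g$. If $|\La|=0$, then $\g(\La)=0$ almost surely by Lemma~\ref{lem:coupling}(a).
\end{proof}

The bound on $R_p$ above, with Lemmas~\ref{lem:coupling}(a) and~\ref{lem:far}, also gives
\begin{equation}\label{eq:tail}
\E\sup_{x\in J}|R_p(x,\xi)|\le Crp^{-1/3}+2r^2p^{-1}\qquad\text{for }\xi=\g\text{ and for }\xi=\g^n .
\end{equation}

\begin{definition}[Gibbs kernel]
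If $\xi$ is regular, $N=\xi(\La)$ and $Z(\xi_{\La^c},N)>0$, set
\[
K_\La f(\xi):=\int_{\La^N}f(\x\cup\xi_{\La^c})\,\frac{W(\x|\xi_{\La^c})}{Z(\xi_{\La^c},N)}\,\d\x .
\]
For all other $\xi$, set $K_\La f(\xi):=f(\xi)$.
\end{definition}

Thus $K_\La$ is a probability kernel, and (C*) reads $\E f(\g)=\E K_\La f(\g)$.

\subsection{From the circle to the line: proof of (C*)}

We use the following elementary fact twice.
\begin{itemize}
\item[$(\diamond)$] Let $M$ particles have a symmetric joint density $F$, and let $B$ be a Borel set. Given that the particles outside $B$ are $v_1,\dots,v_{M-N}$, the other $N$ particles, listed in random order, have a density on $B^N$ proportional to $\x\mapsto F(\x,v_1,\dots,v_{M-N})$.
\end{itemize}
To see this, split the domain of integration according to which coordinates lie in $B$ and apply Fubini's theorem.

In Steps 1 and 2 we fix an integer $r\ge1$ and put $J:=[-r,r]$. We also fix $f(\xi):=\e^{-\xi(\varphi)}$, where $\varphi\ge0$ is continuous and supported in $[-L,L]$ with $L\ge r$.

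\subsubsection{Step 1: The conditional law at finite $n$}
Let $n>L+r$, so that the translates $J+mn$, $m\ne0$, miss $[-L,L]$. Put $N_n:=\g^n(J)$, and let $U$ be the set of particles of the circle lying outside $J$. By $(\diamond)$, given $U$, the $N_n$ particles in $J$ have a density proportional to
\begin{equation}\label{eq:condn}
\prod_{j<k}|\sin a(x_j-x_k)|^\beta\ \prod_j\prod_{u\in U}|\sin a(u-x_j)|^\beta .
\end{equation}
Euler's product for the sine gives, for $u\notin n\Z$,
\[
\lim_{q\to\infty}\prod_{m:\,|u+mn|\le q}\Big(1-\frac x{u+mn}\Big)=\frac{\sin a(u-x)}{\sin au}.
\]
If the factor $m=0$ is omitted, the same formula holds with $\sin$ replaced by $\sinc t:=(\sin t)/t$. Now $\g^n_{J^c}$ consists of all the periodic copies of the points of $U$, and of the copies with $m\ne0$ of the points of $\g^n_J$. Therefore
\[
\omega(x|\g^n_{J^c})=\prod_{u\in U}\Big|\frac{\sin a(u-x)}{\sin au}\Big|^\beta\prod_{v\in\g^n_J}\Big|\frac{\sinc a(v-x)}{\sinc av}\Big|^\beta .
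\]
So, as a function of $\x$, \eqref{eq:condn} is proportional to $W_n(\x):=\Theta_n(\x)\,W(\x|\g^n_{J^c})$, where
\[
\Theta_n(\x):=\prod_{j<k}\big(\sinc a(x_j-x_k)\big)^\beta\ \prod_j\prod_{v\in\g^n_J}\big(\sinc a(v-x_j)\big)^{-\beta}.
\]
Since $f$ does not see the translates of $J$, we conclude that
\begin{equation}\label{eq:DLRn}
\E f(\g^n)=\E\left[\frac{\int_{J^{N_n}}f(\x\cup\g^n_{J^c})\,W_n(\x)\,\d\x}{\int_{J^{N_n}}W_n(\x)\,\d\x}\right].
\end{equation}

\subsubsection{Step 2: Letting $n\to\infty$}
We claim that
\[
\Delta_n:=\sup_{x\in J}\big|\log\omega(x|\g^n_{J^c})-\log\omega(x|\g_{J^c})\big|\longrightarrow0\quad\text{in probability.}
\]
Use \eqref{eq:split} with $\La=J$ and a fixed $p\ge2r$. By Lemma~\ref{lem:coupling}(b), the points of $\g^n$ in $\{r<|u|\le p\}$ converge almost surely to those of $\g$, which are at positive distance from $J$. So the logarithm of the finite product in \eqref{eq:split} converges uniformly on $J$. Markov's inequality and \eqref{eq:tail} then give, for every $\varepsilon>0$,
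\[
\limsup_{n\to\infty}\P(\Delta_n>2\varepsilon)\le\frac{2\beta}\varepsilon\big(Crp^{-1/3}+2r^2p^{-1}\big).
\]
The claim follows on letting $p\to\infty$.

Pass to a subsequence along which $\Delta_n\to0$ almost surely. By Lemma~\ref{lem:coupling}(b), almost surely $N_n=N:=\g(J)$ for large $n$, and $\g^n_{J^c}(\varphi)\to\g_{J^c}(\varphi)$. Then $\Theta_n$ is a product of a bounded number of factors $(\sinc at)^{\pm\beta}$ with $|t|\le2r$, and $a=\pi/n\to0$. Hence, uniformly on $J^N$,
\[
\Theta_n\to1,\qquad W_n(\x)\to W(\x|\g_{J^c}),\qquad f(\x\cup\g^n_{J^c})\to f(\x\cup\g_{J^c}).
\]
As $Z(\g_{J^c},N)>0$, the ratio in \eqref{eq:DLRn} converges almost surely to $K_Jf(\g)$. It lies in $[0,1]$, so dominated convergence gives $\E f(\g)=\E K_Jf(\g)$.

The two probability measures $A\mapsto\P(\g\in A)$ and $A\mapsto\E K_J\1_A(\g)$ thus have the same Laplace functional. They are therefore equal, which is (C*) for $\La=J$.

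\subsubsection{Step 3: Arbitrary bounded Borel sets}
Let $\La\subset J$ and let $\xi$ be regular. Resample the points of $\xi$ in $J$ according to $K_J$, and let $\mathbf v$ be the new points that fall in $J\setminus\La$. By $(\diamond)$, given $\mathbf v$, the new points in $\La$ have a density proportional to
\[
\prod_{j<k}|x_j-x_k|^\beta\prod_j\Big(\omega(x_j|\xi_{J^c})\prod_{v\in\mathbf v}|x_j-v|^\beta\Big)\ \propto\ W(\x|\mathbf v\cup\xi_{J^c}).
\]
This is the density prescribed by $K_\La$. Hence $K_JK_\La f(\xi)=K_Jf(\xi)$ for every bounded Borel $f$. Applying (C*) for $J$ to $K_\La f$ and to $f$, we obtain
\[
\E K_\La f(\g)=\E K_JK_\La f(\g)=\E K_Jf(\g)=\E f(\g).
\]
This proves Theorem~\ref{thm:canonical}, given Lemma~\ref{lem:far}.\qed

\subsection{The loop equation and the Stieltjes transform}\label{sec:loop}

Fix $n$ and $z$ with $y:=\Im z>0$. Let
\[
c(w):=a\cot(aw)=\lim_{M\to\infty}\sum_{|m|\le M}\frac1{w+mn},\qquad s(z):=\sum_{j=1}^nc(x_j-z),\qquad S(z):=s(z)-i\pi .
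\]
Taking imaginary parts in the series, we find
\begin{equation}\label{eq:Ims}
\Im s(z)=\sum_{u\in\g^n}\frac y{|u-z|^2}>0,\qquad\text{and so}\qquad\E\Im s(z)=\pi .
\end{equation}
Since $na=\pi$, we have $S(z)=\sum_jh(x_j)$, where
\begin{equation}\label{eq:h}
h(x):=c(x-z)-ia=2ia\sum_{k\ge1}\e^{2iak(z-x)},\qquad x\in\R .
\end{equation}
This expansion and the series $h'(x)=-\sum_m(x+mn-z)^{-2}$ give
\begin{equation}\label{eq:hbounds}
|h(x)|\le\frac{2a}{\e^{2ay}-1}\le\frac1y,\qquad\sum_{j=1}^n|h'(x_j)|\le\frac{\Im s(z)}y .
\end{equation}

\begin{proposition}[Variance of the Stieltjes transform]\label{prop:S}
Let $\kappa:=\max(1,2/\beta)$. For all $n\ge1$ and all $z$ with $y=\Im z>0$,
\[
\E|S(z)|^2\le\frac{\kappa^2}{y^2}.
\]
\end{proposition}

\begin{proof}
Write $s=s(z)$, $S=S(z)$, $c_j=c(x_j-z)$, $h_j=h(x_j)$ and $h'_j=h'(x_j)$. Because $\beta>0$, the density $F_n$ is absolutely continuous in each variable, with integrable derivative $\partial_jF_n=\beta F_n\sum_{k\ne j}c(x_j-x_k)$. By periodicity, $\sum_j\int\partial_j(h_j\overline S F_n)=0$. Since $c$ is odd, this reads
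\begin{equation}\label{eq:IBP}
\E\Big[\overline S\sum_jh'_j+\sum_jh_j\overline{h'_j}+\frac\beta2\,\overline S\sum_{j\ne k}(h_j-h_k)\,c(x_j-x_k)\Big]=0 .
\end{equation}
The identities $(\cot A-\cot B)\cot(A-B)=-(\cot A\cot B+1)$ and $\cot'=-(\cot^2+1)$ give
\[
(h_j-h_k)\,c(x_j-x_k)=-(c_jc_k+a^2),\qquad h'_j=-(c_j^2+a^2).
\]
Summing over $j\ne k$ and over $j$ respectively, we get
\[
\sum_{j\ne k}(h_j-h_k)\,c(x_j-x_k)+\sum_jh'_j=-(s^2+\pi^2)=-S\,(s+i\pi).
\]
So \eqref{eq:IBP} becomes the loop equation
\begin{equation}\label{eq:loop}
\beta\,\E\big[|S|^2(s+i\pi)\big]=(2-\beta)\,\E\Big[\overline S\sum_jh'_j\Big]+2\,\E\Big[\sum_jh_j\overline{h'_j}\Big].
\end{equation}

The imaginary part of the left-hand side is $\beta V$, where
\[
V:=\E\big[|S|^2\Im s\big]+\pi\,\E|S|^2 .
\]
Both terms are nonnegative. This is the key point: the cubic term has a sign, so it need not be estimated. We bound the right-hand side of \eqref{eq:loop} by \eqref{eq:hbounds}, and then use the Cauchy--Schwarz inequality and $\E\Im s=\pi$:
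\[
\beta V\le\frac{|2-\beta|}y\,\E\big[|S|\Im s\big]+\frac{2\pi}{y^2}\le\frac{|2-\beta|}y\sqrt{\pi V}+\frac{2\pi}{y^2}.
\]
Thus $Y:=y\sqrt{V/\pi}$, which is finite since $s$ is bounded, satisfies $\beta Y^2\le|2-\beta|Y+2$. The positive root of the corresponding quadratic is $\kappa$. Hence $Y\le\kappa$, and $\E|S|^2\le V/\pi\le\kappa^2/y^2$.
\end{proof}

\subsection{Discrepancy and the far field}\label{sec:discr}

The next bound is far from optimal (see \cite{NV}), but any exponent below $1$ would do.

\begin{lemma}[Discrepancy]\label{lem:discr}
Let $\xi$ be $\g$ or any of the $\g^n$. For every bounded interval $I$,
\[
\E\big|\xi(I)-|I|\big|\le C|I|^{2/3}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coupling}(b) and Fatou's lemma, it suffices to treat $\g^n$. Let $P_y(t):=y/(\pi(t^2+y^2))$ be the Poisson kernel and let $\psi:=\1_I*P_y$. By \eqref{eq:Ims} and Proposition~\ref{prop:S},
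\[
\E\big|\g^n(\psi)-|I|\big|=\frac1\pi\,\E\Big|\int_I\Im S(x+iy)\,\d x\Big|\le\frac{\kappa|I|}{\pi y}.
\]
Moreover $\|\1_I-\1_{I+t}\|_{L^1}=2\min(|t|,|I|)\le2\sqrt{|t|\,|I|}$, so
\[
\E|\g^n(I)-\g^n(\psi)|\le\|\1_I-\psi\|_{L^1}\le2\sqrt{|I|}\int_\R\sqrt{|t|}\,P_y(t)\,\d t\le C\sqrt{|I|\,y}.
\]
Take $y=|I|^{1/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
The intensity of $\xi$ is at most $1$. So, almost surely, $\xi$ has no point at $0$ and $\sum_{u\in\xi}u^{-2}<\infty$. Let $D(t):=\xi((0,t])-\xi([-t,0))$. Summation by parts gives
\begin{equation}\label{eq:Abel}
\sum_{u\in\xi,\ p<|u|\le q}\frac1u=\frac{D(q)}q-\frac{D(p)}p+\int_p^q\frac{D(t)}{t^2}\,\d t .
\end{equation}
By Lemma~\ref{lem:discr}, $\E\sum_{k\ge1}\big|k^{-4}\xi((0,k^4])-1\big|\le C\sum_{k\ge1}k^{-4/3}<\infty$. Hence, almost surely, $\xi((0,q])/q\to1$ along $q=k^4$, and by monotonicity along all real $q\to\infty$. The same holds on the negative axis, so $D(q)/q\to0$.

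Lemma~\ref{lem:discr} also gives $\E|D(t)|\le Ct^{2/3}$, whence
\[
\E\Big[\frac{|D(p)|}p+\int_p^\infty\frac{|D(t)|}{t^2}\,\d t\Big]\le Cp^{-1/3}.
\]
Therefore \eqref{eq:Abel} converges almost surely as $q\to\infty$, and its limit satisfies the stated bound.
\end{proof}

\section{Number-rigidity}\label{sec:rigid}

We now prove part (A). For $M\ge1$, consider the test function
\[
\varphi_M(u):=\frac1M\sum_{j=1}^M\frac1{1+4^{-j}u^2}.
\]
It is continuous and integrable, and $\varphi_M(u)\to1$ for every $u$ as $M\to\infty$.

\begin{lemma}[Averaging over dyadic heights]\label{lem:dyadic}
For every $M\ge1$,
\[
\E\Big(\g(\varphi_M)-\int\varphi_M\Big)^2\le\frac{12\kappa^2}M .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coupling}(c) and Fatou's lemma, it suffices to prove the bound for $\g^n$. By \eqref{eq:Ims},
\[
\g^n(\varphi_M)-\int\varphi_M=\Im T,\qquad\text{where}\quad T:=\frac1M\sum_{j=1}^M2^jS(2^ji).
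\]
By \eqref{eq:h}, $S(iy)=2ia\sum_{k\ge1}\e^{-2aky}\,t_k$ with $t_k:=\sum_{j=1}^n\e^{-2iakx_j}$. Rotation invariance gives $\E[t_k\overline{t_l}]=0$ for $k\ne l$. So the covariance of $S(iy)$ and $S(iy')$ depends only on $y+y'$, and Proposition~\ref{prop:S} yields
\[
\E\big[S(iy)\overline{S(iy')}\big]=4a^2\sum_{k\ge1}\e^{-2ak(y+y')}\,\E|t_k|^2=\E\Big|S\Big(i\,\frac{y+y'}2\Big)\Big|^2\le\frac{4\kappa^2}{(y+y')^2}.
\]
Consequently,
\[
\E|T|^2\le\frac{4\kappa^2}{M^2}\sum_{j,l=1}^M\frac{2^{j+l}}{(2^j+2^l)^2}\le\frac{4\kappa^2}{M^2}\sum_{j,l=1}^M2^{-|j-l|}\le\frac{12\kappa^2}M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds of Lemma~\ref{lem:dyadic} are summable along $M=k^2$, so $\g(\varphi_{k^2})-\int\varphi_{k^2}\to0$ almost surely. Since $\g_\La$ has finitely many points, $\g_\La(\varphi_{k^2})\to\g(\La)$. Subtracting, we find that almost surely
\[
\g(\La)=\lim_{k\to\infty}\Big(\int\varphi_{k^2}-\sum_{u\in\g_{\La^c}}\varphi_{k^2}(u)\Big).
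\]
Define $\Number_\La$ on $\Conf(\La^c)$ as this limit when it exists and belongs to $\N$, and as $0$ otherwise. This map is measurable, which proves (A). Part (B) is contained in Theorem~\ref{thm:canonical}. Substituting $N=\Number_\La(\g_{\La^c})$ in (C*) gives (C).
\end{proof}

\end{document}
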